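# A sharp criterion for a large-scale modification of Newtonian gravity to replace dark matter in linear structure formation

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We determine when a modified Newtonian force sourced only by baryons can produce the linear matter spectrum attributed to cold dark matter. The effective gravitational constant may have any sign and any continuous dependence on scale and time, and the expansion history is arbitrary. At decoupling the baryon density has $n$ acoustic zeros in a given band of wavenumbers. We prove that all of them can disappear only if the longest mode of the band later reverses its sign at least $n$ times. A force with $G_{\rm eff}\ge -MG$ can remove them if and only if $M$ exceeds an explicit Sturm–Liouville eigenvalue. Above a second, equally sharp threshold we construct a force that gives the ΛCDM density and velocity exactly on the band. For the band between the first and fifth acoustic peaks, $G_{\rm eff}$ must fall below $-10G$ at a wavelength near 400 Mpc. A potential fixed in comoving distance, such as the inverse Yukawa-like field, either keeps the zeros or fails to grow structure. Forces with memory, additional fields and survey windows are also discussed.

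## 1. Introduction

Non-baryonic dark matter is known only through its gravity, so one may ask whether a different force law could do the same work. Falcon (2021) adds to the Newtonian potential an inverse Yukawa-like term generated by baryons. He writes the matter density parameter as $\Omega_m=\Omega_b(1+\Omega_{IY})$, and infers that the baryon acoustic oscillations (BAO) are those of ΛCDM. That identity concerns the background. Whether this force, or any other, produces the right perturbations is a separate problem.

The difficulty is well known. A baryonic universe leaves decoupling with oscillations of order unity in its spectrum (Peebles & Yu 1970; Sunyaev & Zeldovich 1970), whereas the observed oscillations are weak. Sanders (2001), McGaugh (2004) and Dodelson (2011) discussed this for MOND and TeVeS. McGaugh (2004), Moffat & Toth (2011) and Moffat (2026) argued that survey windows may hide the troughs. The theories of Skordis & Złośnik (2021) and Deffayet & Woodard (2024) avoid the problem through additional or nonlocal variables that evolve like dust.

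The closest general result is due to Pardo & Spergel (2020). From the ratio of the late and early baryon spectra, they inferred that the Green's function of a linear theory must change sign in real space near the BAO scale. They left open whether a theory with such a Green's function exists. A ratio of spectra does not record the sign of a mode, and their Green's function acts on the initial density alone.

Here we follow density and velocity together, and obtain a necessary and sufficient condition on the force itself. The tool is the classical phase method of Sturm and Prüfer (Prüfer 1926; Simon 2005). The new results are the balance law for acoustic zeros, the sharp repulsion threshold, and the construction of a force for every bound above that threshold.

Section 2 defines the models. Section 3 gives the results and applies them to the inverse Yukawa-like field. Section 4 discusses extensions and limits, and section 5 lists the conclusions. The longer proofs are in the Annexes.

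## 2. The Model and Overview

### 2.1 Baryon-sourced force laws

Let $a(t)$ be any smooth increasing scale factor, equal to 1 today, with $H=\dot a/a$. Let a unit mass produce, at comoving distance $r$, the potential

$$U=-\frac{G}{ar}+U_1(r,t).\tag{1}$$

After decoupling, the linearized continuity and Euler equations give, for the baryon density contrast,

$$\ddot\delta+2H\dot\delta=4\pi G\rho_b\,\mu(k,t)\,\delta,\qquad \mu\equiv\frac{G_{\rm eff}}{G}=1-\frac{ak^2\hat U_1(k,t)}{4\pi G}.\tag{2}$$

Here $\hat U_1$ is the Fourier transform of $U_1$ (compare Sealfon, Verde & Jimenez 2005). We call any real continuous function $\mu(k,t)$ a *force law*. It is attractive where $\mu\ge0$ and repulsive where $\mu<0$.

Let $t_*$ be the time of decoupling and $t_1$ a later time of observation. Put $s=H_0\int_{t_*}^t dt/a^2$, so that $0\le s\le s_1$. With a prime for $d/ds$, (2) becomes

$$\delta''=q\,\mu\,\delta,\qquad q(s)=\tfrac32\Omega_b\,a(s).\tag{3}$$

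The function $q$ is positive and increasing.

### 2.2 Matter-radiation decoupling

For adiabatic initial conditions, each Fourier mode is a primordial random amplitude times a real transfer function. From now on $\delta(k,s)$ denotes this function, normalized so that the power spectrum is $P=\delta^2$.

Our assumption on the initial data is that they are *acoustic* on a band $I=[k_0,k_n]$, with $n\ge1$:

$$\delta(k,0)=R(k)\cos\psi(k),\qquad \delta'(k,0)=-V(k)\sin\psi(k).\tag{4}$$

The amplitudes $R,V$ are positive and continuous. The phase $\psi$ is continuous and increases strictly from $0$ to $n\pi$. We define $k_j$ by $\psi(k_j)=j\pi$.

Thus the modes $k_0,\dots,k_n$ start at rest, alternately compressed and rarefied, and the density has $n$ zeros between them. This is the standard sound wave of the photon–baryon fluid (Hu & Sugiyama 1995; Eisenstein & Hu 1998). Since $R,V,\psi$ are free, (4) fixes only the order in which density and velocity change sign.

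For numerical illustration we start at the first acoustic peak and use $k_j\approx(j+\frac34)\pi/r_s$, with sound horizon $r_s\approx145$ Mpc. Then $k_0\approx0.016$ and $k_4\approx0.10\ {\rm Mpc^{-1}}$. This is roughly the band covered by the galaxy data of Pardo & Spergel (2020).

### 2.3 The phase of a mode

Wherever $(\delta,\delta')\ne(0,0)$, write

$$\delta=\varrho\cos\theta,\qquad\delta'=-\varrho\sin\theta,\qquad\varrho>0.\tag{5}$$

Choose $\theta$ continuous, with $\theta(k_0,0)=0$. By (4), $\theta(k,0)$ lies in the same quadrant as $\psi(k)$. Hence

$$\theta(k_j,0)=j\pi,\qquad 0\le\theta(k,0)\le n\pi.\tag{6}$$

Under (3) the phase obeys

$$\theta'=\sin^2\theta-q\mu\cos^2\theta.\tag{7}$$

The density vanishes at the *levels* $\theta=(i-\frac12)\pi$, with $i$ an integer.

## 3. Results: ΛFRW-Cosmology

### 3.1 The balance of acoustic zeros

Let $N(k)$ be the number of zeros of $\delta(k,\cdot)$ in $0<s\le s_1$. Let $Z$ be the number of zeros of the final spectrum $P(\cdot,s_1)$ in $I$.

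**Theorem 1.** *Suppose that $\delta$ and $\delta'$ are continuous on $I\times[0,s_1]$, never vanish together, and satisfy (4). Then*

$$Z\ \ge\ |\,n+N(k_n)-N(k_0)\,|.\tag{8}$$

*If $Z=0$, then $N(k_j)=N(k_n)+n-j$ for every $j$. In particular $N(k_0)\ge n$.*

By uniqueness of solutions, the hypothesis holds for every force law. It also holds if an arbitrary continuous friction coefficient is added to (3).

*Proof.* The rectangle is simply connected, so $\theta$ is continuous on all of it. At the level $(i-\frac12)\pi$ we have $\delta'=(-1)^i\varrho\neq0$. Near that level, $\delta=(-1)^i\varrho\sin[\theta-(i-\frac12)\pi]$. So a mode can cross a level only upwards as time advances, and it crosses one level at each zero. With (6), this gives

$$\big(j+N(k_j)-\tfrac12\big)\pi\ \le\ \theta(k_j,s_1)\ <\ \big(j+N(k_j)+\tfrac12\big)\pi.\tag{9}$$

As $k$ runs from $k_0$ to $k_n$, the continuous function $\theta(k,s_1)$ must therefore meet at least $|n+N(k_n)-N(k_0)|$ different levels. Each gives a zero of $P$. If $Z=0$, no level is met, so $j+N(k_j)$ is independent of $j$. ∎

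Suppose now that $\mu(k_0,s)\ge0$ at all times. The mode $k_0$ starts at rest and is convex while positive, so $N(k_0)=0$. Therefore **attraction at the single wavenumber $k_0$ leaves at least $n$ zeros in the spectrum, whatever the force does at all other wavenumbers.**

The same proof applies on a longer band $[k_L,k_n]$, provided that $\delta(k,0)>0$ on $[k_L,k_0]$ and $\delta'(k_L,0)\ge0$. Thus a force that acts like the missing matter at long wavelengths, with $\mu(k_L,s)=\Omega_m/\Omega_b$, can move the zeros but cannot bring their number below $n$.

### 3.2 The exact condition for replacing cold dark matter

For $M\ge0$, consider the single equation

$$y''=-Mq\,y,\qquad y(0)=1,\quad y'(0)=0,\tag{10}$$

and let $\Theta(M)$ be the phase of $y$ at $s_1$. This function is continuous and increases strictly from $0$ to $\infty$ (Annex 1). For $u>0$, define two thresholds by

$$\Theta(M_n)=\big(n-\tfrac12\big)\pi,\qquad \Theta\big(M_n(u)\big)=n\pi-\arctan u.\tag{11}$$

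So $M_n$ is the $n$-th eigenvalue of (10) with the boundary condition $y(s_1)=0$, and $M_n(u)$ decreases to $M_n$ as $u\to\infty$. Also put

$$F(k)=|\delta(k,0)|+s_1|\delta'(k,0)|.\tag{12}$$

This bounds the amplitude that a mode reaches with no force at all.

**Theorem 2.** *Fix an expansion history, acoustic data (4), a number $M\ge0$, and any continuous target amplitude $T(k)>F(k)$ on $I$.*

*(a) A force law with $\mu\ge-M$ and $Z=0$ exists if and only if $M>M_n$. In that case it can be chosen so that $P(k,s_1)=T(k)^2$ on $I$.*

*(b) Let $u\ge1/s_1$. A force law with $\mu\ge-M$ for which*

$$P(k,s_1)=T(k)^2,\qquad\delta'(k,s_1)=u\,\delta(k,s_1)\qquad\text{for all }k\in I\tag{13}$$

*exists if and only if $M>M_n(u)$.*

The proof is in Annex 2. No upper bound on $\mu$ is assumed, so no amount of attraction can make up for insufficient repulsion. The thresholds depend on the initial data only through the integer $n$, and they do not depend on $T$.

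To reproduce ΛCDM, take its background, its growing-mode amplitude for $T$, and its growth rate for $u$. Both conditions on the target hold comfortably at late times:

- In a matter-dominated background, $us_1=2(\sqrt{a_1/a_*}-1)$, which is far above 1.
- In the same background, $F\le|\delta|+2|\dot\delta|/H$, evaluated at $t_*$. This is at most about $20R$ for $k\le0.1\ {\rm Mpc^{-1}}$, while the required growth is a factor of several hundred or more.

After $t_1$, continue the law with $\mu=\Omega_m/\Omega_b$. Equation (2) is then the ΛCDM growth equation, with growing-mode data. **On the band, the linear density and velocity equal those of ΛCDM at all later times**, including the weak BAO. The construction gives the overall sign $(-1)^n$, which does not affect the spectra.

### 3.3 The size of the repulsion

Suppose that

$$H^2\ge H_0^2\,\Omega_m a^{-3}.\tag{14}$$

This holds in flat ΛCDM and in the background of Falcon (2021). Put $x=\ln(a/a_*)$ and $L=\ln(a_1/a_*)$. Equation (10) reads

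$$(a^2H\,y_x)_x+M\,\frac{3\Omega_bH_0^2}{2aH}\,y=0.\tag{15}$$

Increasing $H$ raises the numerator of the Rayleigh quotient of (15) and lowers its denominator. By the min–max principle, $M_n$ is therefore smallest when (14) is an equality. In that case

$$y=e^{-x/4}\Big(\cos\omega x+\frac{\sin\omega x}{4\omega}\Big),\qquad\omega^2=\frac{3\Omega_b}{2\Omega_m}M-\frac1{16}.$$

There are no zeros if $\omega^2\le0$. Otherwise the $n$-th zero lies at $\omega x=(n-\frac12)\pi+\arctan(1/4\omega)$. Hence, for every background satisfying (14),

$$M_n>\frac{2\Omega_m}{3\Omega_b}\left[\frac{(n-\frac12)^2\pi^2}{L^2}+\frac1{16}\right].\tag{16}$$

For $\Omega_m/\Omega_b=6.4$ and $L\le7$, this gives the following values.

| Zeros removed, $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Approximate $k_n$ (Mpc⁻¹) | 0.06 | 0.08 | 0.10 | 0.12 | 0.15 |
| Lower bound on $M_n$ | 2.2 | 5.6 | 10.7 | 17.6 | 26.2 |

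The necessity proof uses the bound on $\mu$ only at $k_0$. So clearing the band up to $k_4$ requires $G_{\rm eff}<-10.7\,G$, at some time, at the comoving wavelength $2\pi/k_0\approx400$ Mpc. On that scale, overdense and underdense regions must exchange roles at least four times after decoupling.

### 3.4 The inverse Yukawa-like field

Falcon's potential is $U_1\propto(r-r_0)e^{-\alpha/r}$, with $r$ comoving. It is smooth in three dimensions, and its derivatives of order $j$ are $O(r^{1-j})$. Its Fourier transform, taken as a distribution, is therefore smooth for $k\ne0$. Equation (2) gives

$$\mu(k,t)=1+b(t)\,m(k),\tag{17}$$

with $b=a$. Other ways of assigning the factors of $a$ give $b=1$ or $b=a^2$. The next result covers all three, for every amplitude, sign and shape of the potential.

**Corollary 3.** *Assume (4), (14) and (17), with $b$ smooth, positive and nondecreasing. Then either $Z\ge n$, or*

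$$\left|\frac{\delta(k_0,s_1)}{\delta(k_0,0)}\right|\le\Big(\frac{a_1}{a_*}\Big)^{\gamma},\qquad\gamma=\frac{\sqrt{1+24\,\Omega_b/\Omega_m}-1}{4}.\tag{18}$$

*Proof.* If $m(k_0)\ge0$, section 3.1 gives $Z\ge n$. Suppose that $m(k_0)<0$, so that $\mu(k_0,s)$ is below 1 and nonincreasing. Put $y=\delta(k_0,s)/\delta(k_0,0)$. Let $y_N$ be the solution with $\mu=1$ and the same initial data.

Let $\sigma$ be the time at which $\mu(k_0,\cdot)$ becomes negative, with $\sigma=0$ or $\sigma=s_1$ in the extreme cases. On $[0,\sigma]$, iterating the integral form of (3) gives $0<y\le y_N$ and $0\le y'\le y_N'$. After $\sigma$, the coefficient $-q\mu$ is nonnegative and nondecreasing. Lemma B of Annex 1 and the convexity of $y_N$ give

$$|y(s_1)|\le y_N(\sigma)+(s_1-\sigma)\,y_N'(\sigma)\le y_N(s_1).$$

Now integrate (15) twice, with $M=-1$. The resulting integral equation for $y_N$ has a positive kernel that decreases as $H$ increases. So $y_N$ is largest when (14) is an equality. It then solves $y_{xx}+\frac12y_x=\frac32(\Omega_b/\Omega_m)\,y$, starting from rest, and lies below the solution $e^{\gamma x}$. ∎

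For $L\le7$, the right side of (18) is less than 8 if $\Omega_m/\Omega_b=6.4$. It is less than 4 for Falcon's ratio of 11.42. On this scale the actual contrast grows from about $10^{-4}$ to about $10^{-1}$. No choice of parameters, and no other potential fixed in comoving distance, can therefore give the ΛCDM spectrum.

## 4. Discussion

### 4.1 The potential in real space

The laws of Theorem 2 come from ordinary pair potentials. Extend $\mu$ continuously in $k$, keeping $\mu\ge-M$, so that $\mu=1$ outside a compact interval of $(0,\infty)$. Inverting (2) gives

$$U_1(r,t)=-\frac{2G}{\pi a}\int_0^\infty[\mu(k,t)-1]\,\frac{\sin kr}{kr}\,dk.\tag{19}$$

This is bounded and smooth in $r$. Its force is $O(r)$ as $r\to0$, so the inverse square law is recovered at short distances.

The repulsion occurs before $t_1$. Tests of the force law at low redshift, such as that of Gallardo et al. (2026), do not probe it directly if $t_1$ is early enough.

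### 4.2 Memory and additional fields

Memory does not help if the force remains attractive. Let $\delta''=\mathcal A+f$, where $\mathcal A$ has the sign of $\delta$, or vanishes, as long as $\delta$ has kept its initial sign. This includes retarded forces with nonnegative kernels, and attractive nonlinear laws applied mode by mode. The term $f$ is any other source. Suppose that $\delta$ is continuous in $k$ and that

$$\int_0^{s_1}(s_1-s)\,|f(k_j,s)|\,ds<|\delta(k_j,0)|\qquad(j=0,\dots,n).\tag{20}$$

Integrating twice from rest shows that $(-1)^j\delta(k_j,s)$ never reaches zero. The final signs alternate, so again $Z\ge n$.

Theorem 1 also constrains theories with no closed equation for the baryons. Suppose that such a theory has continuous $\delta$ and $\delta'$, acoustic data, $Z=0$ and $N(k_0)<n$. Then

$$\delta(k,s)=\delta'(k,s)=0\quad\text{at some point of }I\times[0,s_1].\tag{21}$$

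Moreover, no finite $C$ can satisfy $|\delta''|\le C(|\delta|+|\delta'|)$ throughout. Otherwise Gronwall's inequality, applied backwards from that point, would make the initial data vanish at that wavenumber.

So there must be modes that feel a force arbitrarily large compared with their own density and velocity perturbations. Cold dark matter supplies such a force, as do the dust-like variables of the theories cited in section 1.

### 4.3 Survey windows

The theorems concern the unsmoothed spectrum, and a very narrow trough could escape a survey. For attractive laws, the shape of the troughs is controlled by the smoothness of $\mu$.

**Proposition 4.** *Let $\mu>0$. Suppose that, as functions of $k$, $\ln\mu$ has Lipschitz constant $\ell$ at all times, $\ln R$ and $\ln V$ have Lipschitz constant $\ell_0$, and $\psi$ has Lipschitz constant $r_s$. Let $A(k)$ be the growth factor of a mode released from rest. Then*

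$$P(k,s_1)=E(k)^2\cos^2\Psi(k),\qquad E>0,\quad 0<\Psi-\psi<\frac\pi2.\tag{22}$$

*The phase $\Psi$ has Lipschitz constant at most $\tilde r=r_s+\ell/2+\ell_0$. The function $\ln E$ has Lipschitz constant at most $\ell\,(1+\max_I\ln A)+\ell_0$.*

The proof is in Annex 3. Let $\langle\cdot\rangle$ be the average over a nonnegative window inside $I$, of half-width $w<\pi/(4\tilde r)$. Centred on a trough of $\cos^2\Psi$, it gives $\langle P\rangle\le\sin^2(\tilde rw)\langle E^2\rangle$. Centred on a crest, it gives $\langle P\rangle\ge\cos^2(\tilde rw)\langle E^2\rangle$.

The amount of growth does not enter these two bounds. To hide the modulation from such a window, the envelope itself would have to oscillate with the acoustic period, and the bound on $\ln E$ limits how fast it can vary. Broader windows require a comparison with data.

### 4.4 Limits of the result

We take the expansion history as given and do not derive dark energy from the force. The force of Theorem 2 is tuned to the initial data and depends on time. It matches the baryon density and velocity on a finite band only. We claim no relativistic completion, and no fit to lensing, rotation curves or the microwave background.

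Equation (3) neglects the gravity of radiation perturbations and horizon-scale corrections. Theorem 1 is unaffected by changes in the coefficients of the equation, and (20) allows small extra sources in the attractive case. The numerical thresholds refer to (3). Theories that strongly couple different Fourier modes are not covered.

## 5. Conclusions

For linear baryon-sourced force laws with acoustic initial data, the problem of reproducing the dark matter spectrum on a band has an exact answer.

1. Removing $n$ acoustic zeros requires at least $n$ sign reversals of the longest mode (Theorem 1).
2. Under the constraint $G_{\rm eff}\ge-MG$, the zeros can be removed if and only if $M>M_n$. The ΛCDM density and velocity can be reproduced exactly if and only if $M>M_n(u)$ (Theorem 2).
3. The required repulsion grows at least as $n^2$. It exceeds ten times the Newtonian strength for $n=4$.
4. The identity $\Omega_m=\Omega_b(1+\Omega_{IY})$ does not give the BAO of ΛCDM. The inverse Yukawa-like field, like every potential fixed in comoving distance, either keeps the zeros or grows too little structure (Corollary 3).
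5. A linear theory that removes the zeros without these reversals needs a force that is not controlled by the instantaneous baryon perturbation of the same wavenumber.

## Annex 1. Two classical facts about the growth equation

**Lemma A (Sturm comparison).** *Let $\theta_1,\theta_2$ solve (7) with continuous $\mu_1\le\mu_2$ and $\theta_1(0)\ge\theta_2(0)$. Then $\theta_1(s_1)\ge\theta_2(s_1)$. Equality requires equal initial phases and $\mu_1\equiv\mu_2$.*

*Proof.* The difference $v=\theta_1-\theta_2$ satisfies

$$v'=c(s)\,v+q(\mu_2-\mu_1)\cos^2\theta_1$$

for some bounded $c$. The last term is nonnegative, and $\cos\theta_1$ has only isolated zeros. An integrating factor gives both claims. ∎

It follows that $\Theta(M)$ is strictly increasing. Comparison with $y''=-Mq(0)\,y$ shows that it is unbounded.

**Lemma B.** *Let $y''=-py$ on $[\sigma,s_1]$, with $p\ge0$ smooth and nondecreasing. Then*

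$$|y(s_1)|\le|y(\sigma)|+(s_1-\sigma)\,|y'(\sigma)|.$$

*Proof.* We use the argument of Sonin and Pólya (Szegő 1975, §7.31). Replacing $p$ by $p+\epsilon$ and taking a limit, we may assume $p>0$. The function $y^2+y'^2/p$ has derivative $-p'y'^2/p^2\le0$.

For initial data $(1,0)$, this gives $|y|\le1$. For initial data $(0,1)$, concavity gives $0\le y\le s-\sigma$ up to the first zero of $y'$. After that zero, $|y|$ cannot exceed its value there. The claim follows by linearity. ∎

## Annex 2. Proof of Theorem 2

**Necessity.** Suppose that $\mu\ge-M$ and $Z=0$. By (9), $\theta(k_n,s_1)\ge(n-\frac12)\pi$. Since $\theta(\cdot,s_1)$ meets no level, it exceeds $(n-\frac12)\pi$ on the whole band. Lemma A gives

$$\Theta(M)\ge\theta(k_0,s_1)>\big(n-\tfrac12\big)\pi,$$

so $M>M_n$.

If (13) holds, then $\theta(k_0,s_1)=i\pi-\arctan u$ for an integer $i$, and the inequality above forces $i\ge n$. Hence $M\ge M_n(u)$. If $M=M_n(u)$, the equality case of Lemma A forces $\mu(k_0,\cdot)\equiv-M$. Lemma B then gives $|\delta(k_0,s_1)|\le F(k_0)<T(k_0)$, a contradiction.

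**Sufficiency in (b).** Let $M>M_n(u)$. We first align the phases by repulsion, and then fix the amplitudes by a pulse of attraction.

*Step 1: aligning the phases.* For $0\le\lambda\le1$, let $\Theta_\lambda(k)$ be the final phase obtained from the data (4) under $\mu=-\lambda M$. It is jointly continuous, and strictly increasing in $\lambda$.

For $\lambda=0$, the constant $n\pi$ solves (7). So (6) and Lemma A give

$$\Theta_0(k)\le n\pi,\qquad\Theta_1(k)\ge\Theta(M)>n\pi-\arctan u.$$

Choose a constant $c$ with $n\pi-\arctan u<c<\min\{\Theta(M),n\pi\}$. For each $k$ there is a unique $\lambda(k)\in[0,1)$ such that

$$\Theta_{\lambda(k)}(k)=\max\{\Theta_0(k),c\}.$$

Uniqueness and compactness make $\lambda(k)$ continuous.

Put $p=\lambda(k)Mq$. Let $y$ be $(-1)^n$ times the solution of $y''=-py$ with data (4). That solution has final phase in $(n\pi-\arctan u,\,n\pi]$. Together with Lemma B, this gives

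$$0<y(s_1)\le F<T,\qquad y'(s_1)<u\,y(s_1).\tag{23}$$

*Step 2: the target solution.* Let $z$ solve $z''=-pz$, with $z(s_1)=T$ and $z'(s_1)=uT$. Going backwards from $s_1$, it is concave while positive. It therefore lies below its tangent at $s_1$, which vanishes at $s_1-1/u\ge0$. So $z$ has a last zero $\sigma(k)\in[0,s_1)$. This zero is simple, and it depends continuously on $k$.

The Wronskian $W=z'y-zy'$ is constant in $s$, and it is positive by (23). It follows that $y>0$ on $[\sigma,s_1]$. Indeed, at a last zero of $y$ in that interval we would have $y'>0$ and $z\ge0$, giving $W\le0$.

Thus $d=z-y$ is negative at $\sigma$ and positive at $s_1$. By compactness of $I$, there is an $\varepsilon>0$ such that $d(\sigma)<-\varepsilon$ and $d(s_1)>\varepsilon$ for all $k$.

*Step 3: joining the solutions.* Choose a smooth convex function $h$ with $h(d)=\max\{d,0\}$ for $|d|\ge\varepsilon$. Then $h\ge0$. Write $h_d$ and $h_{dd}$ for its derivatives, and put $g=h-d\,h_d$. This function vanishes for $|d|\ge\varepsilon$ and has derivative $-d\,h_{dd}$. It therefore rises for $d<0$ and falls for $d>0$, so $g\ge0$.

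Define

$$Y=y\quad\text{on }[0,\sigma],\qquad Y=y+h(d)\quad\text{on }[\sigma,s_1].$$

Then $Y=y$ near $\sigma$, $Y=z$ near $s_1$, and $Y>0$ on $[\sigma,s_1]$. On that interval, $d''=-pd$ gives

$$Y''+pY=h_{dd}\,d'^2+p\,g\ \ge\ 0.$$

Now set

$$\mu=-\lambda M\ \ \text{on }[0,\sigma],\qquad\mu=-\lambda M+\frac{h_{dd}\,d'^2+pg}{qY}\ \ \text{on }[\sigma,s_1].\tag{24}$$

The added term vanishes near $s=\sigma(k)$. So $\mu$ is continuous in $(k,s)$, and $\mu\ge-M$. The function $\delta=(-1)^nY$ solves (3), has the data (4), and satisfies (13).

**Sufficiency in (a).** If $M>M_n$, choose $u\ge1/s_1$ so large that $M_n(u)<M$, and apply (b). ∎

## Annex 3. Proof of Proposition 4

Let $A$ and $B$ be the solutions of (3) with initial data $(1,0)$ and $(0,1)$. At $s_1$, both are positive and $A>1$. Put $\beta=B/A$ there. Then

$$\delta(k,s_1)=A\,(R\cos\psi-\beta V\sin\psi).$$

This gives (22), with

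$$E=A\sqrt{R^2+\beta^2V^2},\qquad\Psi=\psi+\arctan(\beta V/R).$$

Take two wavenumbers $k,\bar k$, and put $\nu=e^{\ell|k-\bar k|}$. Then $\mu(\bar k,s)\le\nu\,\mu(k,s)$. Since $\nu\ge1$,

$$\big(A(k,s)^\nu\big)''\ \ge\ \nu\,q\,\mu(k,s)\,A(k,s)^\nu\ \ge\ q\,\mu(\bar k,s)\,A(k,s)^\nu.$$

The function $A(k,s)^\nu$ also has initial data $(1,0)$. Iterating the integral equation gives $A(\bar k,s)\le A(k,s)^\nu$. By symmetry in $k$ and $\bar k$, the function $\ln\ln A(k,s_1)$ has Lipschitz constant $\ell$. So $\ln A$ has Lipschitz constant at most $\ell\max_I\ln A$.

Next,

$$\frac1\beta=\min\int_0^{s_1}\big(v'^2+q\mu v^2\big)\,ds\qquad\text{over }v(0)=1,\ v(s_1)=0.$$

The minimizer is $v=A(s)-B(s)/\beta$, and the minimum equals $-v'(0)$. Changing $k$ to $\bar k$ multiplies the integrand by at most $\nu$, so $\ln\beta$ has Lipschitz constant $\ell$.

The bound on $\ln E$ follows. The bound on $\Psi$ follows because the derivative of $\arctan e^{\xi}$ with respect to $\xi$ is at most $\frac12$. ∎
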